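\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Record chains and the distributions determined by one regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an increasing function $f$, let $g(x)$ be the conditional mean of $f$ at the record which comes $s$ steps after a record of value $x$. It is classical that $g$ determines the sampled distribution if $s=1$. We prove that for continuous distributions this is true for every $s$, and likewise for order statistics and generalized order statistics. For weak records of discrete distributions it is false: for every large $s$, a continuum of distributions can share one regression. A linear regression does determine a discrete distribution for every $s$, which settles the case $s\ge5$ left open by Karczewski and Weso{\l}owski. The laws so characterized are the geometric laws and those of the record chains derived from GEM$(\theta)$ stick-breaking.
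\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Independent sampling from a distribution on the line produces two kinds of increasing Markov chain.
\begin{itemize}
\item Let $F$ be a continuous distribution function which increases strictly from $0$ to $1$ on an interval $I=(x_-,x_+)$, bounded or not, and put $T:=-\log(1-F)$. For positive constants $\gamma_j$ and independent standard exponential variables $\eps_j$, let
\[
X_j:=T^{-1}(\eps_1/\gamma_1+\cdots+\eps_j/\gamma_j).
\]
These are the \emph{generalized order statistics} of Kamps \cite{Kamps}. The choice $\gamma_j=1$ gives the records of an i.i.d.\ sequence with law $F$. The choice $\gamma_j=n+1-j$, for $j\le n$, gives the order statistics of a sample of size $n$.
\item Let $\mu$ be a distribution which charges every point of $\N:=\{0,1,\ldots\}$. The \emph{weak records} $W_1\le W_2\le\cdots$ are the terms of an i.i.d.\ sequence with law $\mu$ that are at least as large as all earlier terms. Their transition function is
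\begin{equation}\label{P}
P(y,z)=\frac{\mu(z)}{\bar\mu(y)}\quad(z\ge y),\qquad\text{where }\bar\mu(y):=\sum_{z\ge y}\mu(z).
\end{equation}
\end{itemize}
Fix integers $i,s\ge1$ and a strictly increasing function $f$. In the first model the \emph{regression function} is
\begin{equation}\label{g}
g(x):=\E[f(X_{i+s})\mid X_i=x]=\E f\big(T^{-1}(T(x)+S)\big),\qquad S:=\sum_{j=i+1}^{i+s}\frac{\eps_j}{\gamma_j},
\end{equation}
and in the second it is $g(y):=\E[f(W_{i+s})\mid W_i=y]=P^sf(y)$.

Does $g$ determine the distribution being sampled? For $s=1$ the hazard rate can be read off from $f$ and $g$. For $s\ge2$ the intermediate regressions are unknown. The equations for them run downwards from the top of the support, where no boundary value is available. The question goes back, for linear $g$, to Ferguson \cite{Ferguson}. It was studied for general $g$ by Bieniek and Maci\k{a}g \cite{BM1,BM2}, and to our knowledge it has remained open in both models. The answer turns out to be different in the two.

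\begin{theorem}\label{thm:cont}
Fix $i$, $s$, the parameters $\gamma_j$, and a continuous strictly increasing function $f$ on $I$. If two distribution functions $F_1,F_2$ as above have the same finite regression function \eqref{g} on $I$, then $F_1=F_2$.
\end{theorem}

No smoothness or growth condition is imposed on $f$, $g$ or the distributions. For weak records, uniqueness holds when $g$ is an affine function of $f$.

\begin{theorem}\label{thm:lin}
Let $f$ be strictly increasing on $\N$, and suppose that $P^sf=\beta_0+\beta_1f$ for some $s\ge1$ and real $\beta_0,\beta_1$. Then $\beta_1>0$, and
\[
Pf=\alpha+\beta f,\qquad\text{where }\beta:=\beta_1^{1/s},\quad\alpha:=\frac{\beta_0}{1+\beta+\cdots+\beta^{s-1}}.
\]
Consequently $\mu$ is determined by $f$, $s$, $\beta_0$ and $\beta_1$.
\end{theorem}

Write $(x)_n:=x(x+1)\cdots(x+n-1)$.

\begin{corollary}\label{cor:lin}
For each $s\ge1$ and each $\mu$ with support $\N$, the following are equivalent:
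\begin{enumerate}[(i).]
\item $\E[W_{i+s}\mid W_i=y]=\beta_0+\beta_1y$ for all $y\in\N$, with some real $\beta_0,\beta_1$.
\item Either $\mu$ is geometric, or there are $\ell>0$ and $\theta>1$ with
\begin{equation}\label{gem}
\mu(y)=\frac{\theta\,(\ell)_y}{(\theta+\ell)_{y+1}}\qquad(y\in\N).
\end{equation}
\end{enumerate}
The first alternative has $\beta_1=1$, and the second has $\beta_1=(\theta/(\theta-1))^s$.
\end{corollary}

For integer $\ell$, the weak record chain of \eqref{gem}, shifted by $\ell$, is the chain $\widehat Q^{\ell,\theta}$ which Duchamps, Pitman and Tang \cite{DPT} derive from GEM$(\theta)$ stick-breaking. Beyond the affine case, the discrete analog of Theorem \ref{thm:cont} fails.

\begin{theorem}\label{thm:non}
For every sufficiently large $s$ there are a bounded strictly increasing function $f$ on $\N$ and a continuum of distributions with support $\N$ which all have the same regression function $P^sf$.
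\end{theorem}

Moving these distributions to the points $f(0)<f(1)<\cdots$ gives distinct discrete laws with a common support and a common regression $\E[W_{i+s}\mid W_i]$.

The closest earlier results known to us are the following.
\begin{itemize}
\item For continuous distributions and $s=1$, linear regressions were treated by Ferguson \cite{Ferguson} and Nagaraja \cite{Nagaraja}, and general ones by Franco and Ruiz \cite{FR}.
\item For continuous distributions and all $s$, the linear case was solved by Dembi\'nska and Weso{\l}owski \cite{DW1,DW2} with the integrated Cauchy equation. See \cite{BS,CKK} for generalized order statistics.
\item For general $g$, Bieniek and Maci\k{a}g \cite{BM1,BM2} showed that uniqueness is equivalent to unique solvability of a nonlinear system of $s-1$ differential or difference equations. They drew characterizations from this criterion for $s=2$.
\item For weak records, Corollary \ref{cor:lin} is due to Stepanov \cite{Stepanov} and Weso{\l}owski and Ahsanullah \cite{WA} for $s\le2$. L\'opez-Bl\'azquez \cite{LB} proposed a reduction of general $s$ to $s=1$, which depends on the injectivity of a certain operator. Karczewski and Weso{\l}owski \cite{KW} proved that for $\beta_1\ge1$ this operator is injective if $s\le4$ but not if $s\ge5$, and they left the case $s\ge5$ open.
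\end{itemize}

Our method starts from the main observation of \cite{DPT}. An increasing chain whose transition function has the product form \eqref{P} is a weak record chain, however it arose, so its occupation counts are independent and their generating function is an infinite product. For Theorem \ref{thm:lin} we find such a chain behind the increments of $f$, and evaluate the product at roots of unity. For Theorem \ref{thm:cont} we build a weighted record chain from two candidate distributions, and show that their survival functions yield a bounded harmonic function for it. Theorem \ref{thm:non} comes from the large deviations of the occupation counts.

\bigskip
{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{sec:chains} collects the facts about record chains, and proves that weighted record chains have only constant bounded continuous harmonic functions.
\item Section \ref{sec:cont} proves Theorem \ref{thm:cont}, and its analog for regressions on a later value.
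\item Section \ref{sec:lin} proves Theorem \ref{thm:lin} and Corollary \ref{cor:lin}.
\item Section \ref{sec:non} constructs the examples of Theorem \ref{thm:non}.
\end{itemize}

\section{Record chains and their harmonic functions}\label{sec:chains}

The \emph{hazards} of $\mu$ are the numbers $h_y:=\mu(y)/\bar\mu(y)$. Since $\bar\mu(y)=\prod_{z<y}(1-h_z)$, distributions with support $\N$ correspond bijectively to sequences with $0<h_y<1$ and $\sum_yh_y=\infty$. By \eqref{P},
\begin{equation}\label{onestep}
Pu(y)=h_yu(y)+(1-h_y)Pu(y+1).
\end{equation}
The next lemma is well known; see \cite{Vervaat}, and \cite{PY,DPT} for the GEM$(\theta)$ case.

\begin{lemma}\label{lem:counts}
Start the chain \eqref{P} at $W_0=y$, and let $G_z:=\#\{j\ge1:W_j=z\}$. The counts $G_z$, $z\ge y$, are independent, with $\Prob(G_z\ge k)=h_z^k$. With $N_{y,z}:=G_y+\cdots+G_z$,
\begin{equation}\label{duality}
\{W_s\le z\}=\{N_{y,z}\ge s\}.
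\end{equation}
\end{lemma}

\begin{proof}
By \eqref{onestep}, the chain at $y$ repeats $y$ with probability $h_y$, and otherwise takes its step as if it were at $y+1$. So $G_y$ is geometric, and is independent of the values above $y$, which form the chain started at $y+1$. Now iterate. The identity \eqref{duality} holds because the chain is nondecreasing.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $|\omega|=1$ and $\omega\ne1$. A bounded function $u:\N\to\mathbb C$ with $\omega Pu=u$ is identically zero.
\end{corollary}

\begin{proof}
By \eqref{onestep}, $(1-\omega h_y)u(y)=(1-h_y)u(y+1)$. Hence for $z\ge y$
\[
u(y)=u(z+1)\prod_{j=y}^z\frac{1-h_j}{1-\omega h_j}=u(z+1)\,\E\,\omega^{N_{y,z}}.
\]
Now $|1-\omega h|^2/(1-h)^2\ge1+2h(1-\operatorname{Re}\omega)$, and $\sum_jh_j=\infty$. So the product tends to $0$ as $z\to\infty$.
\end{proof}

We also need record chains on $I$ whose steps are weighted according to their length. Suppose we are given
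\begin{itemize}
\item a continuous strictly increasing function $V$ on $I$, with $d(x,z):=V(z)-V(x)$;
\item a nondecreasing function $r:(0,\infty)\to(0,\infty)$ with $r(2t)\le Cr(t)$ for all $t$;
\item a measure $\nu$ on $I$ which has no atoms and charges every open subinterval;
\item a measurable function $\rho$ such that, for some $\kappa>0$,
\begin{equation}\label{twosided}
\kappa\,r(d(x,z))\le\rho(x,z)\le r(d(x,z))\qquad(x<z),
\end{equation}
and such that $Z(x):=\int_x^{x_+}\rho(x,z)\nu(dz)$ is finite for all $x$.
\end{itemize}
The \emph{weighted record chain} has transition kernel
\begin{equation}\label{pi}
\pi(x,dz):=Z(x)^{-1}\rho(x,z)\,1(z>x)\,\nu(dz).
\end{equation}
For $\rho\equiv1$ this is the record chain of $\nu$.

\begin{proposition}\label{prop:liouville}
Every bounded continuous function $\phi$ on $I$ with $\pi\phi=\phi$ is constant.
\end{proposition}

The proof exchanges the steps of two paths. This idea is borrowed from the exchangeability proofs of the Choquet--Deny theorem \cite{RS}, and from the path switching of Karlin and McGregor \cite{KM}.

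\begin{proof}
Let $(Y_j)$ and $(Y'_j)$ be independent copies of the chain, both started at $x_0\in I$. For $x_0\le x\le y$, \eqref{twosided} gives $Z(x)\le Z(x_0)/\kappa$ and $\int_y^{x_+}\rho(x,z)\nu(dz)\ge\kappa Z(y)$. So the chance of passing $y$ in one step is bounded below on $[x_0,y]$, and both chains increase to $x_+$. As $\nu$ has no atoms, they almost surely have no common value other than $x_0$. The bounded martingales $\phi(Y_j)$ and $\phi(Y'_j)$ have limits $\Phi$ and $\Phi'$. We show that $\Phi=\Phi'$ almost surely.

For $j\ge1$ put $x':=Y'_j$ and $z':=Y'_{j+1}$. Let $x<z$ be the two consecutive values of the first chain with $x<x'<z$. Given $(x,x')$, the pair $(z,z')$ has law proportional to
\[
\rho(x,z)\rho(x',z')\,\nu(dz)\nu(dz')\quad\text{on }(x',x_+)^2.
\]
Put
\[
R_j:=\frac{\rho(x,z')\rho(x',z)}{\rho(x,z)\rho(x',z')}.
\]
Exchanging the variables of integration $z$ and $z'$ gives
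\[
\E\big[R_j(\phi(z)-\phi(x'))^2\big]=\E\big[(\phi(Y'_{j+1})-\phi(Y'_j))^2\big].
\]
The right side is summable over $j$. Also $\phi(z)-\phi(x')\to\Phi-\Phi'$ as $j\to\infty$. Therefore $R_j\to0$ almost surely on the event $\{\Phi\ne\Phi'\}$.

Write $d_0:=d(x,x')$, $d_1:=d(x',z)$ and $d_2:=d(x',z')$. By \eqref{twosided},
\[
R_j\ge\kappa^2\,\frac{r(d_0+d_2)\,r(d_1)}{r(d_0+d_1)\,r(d_2)}.
\]
If $d_1\ge d_0$, then $r(d_0+d_1)\le Cr(d_1)$, and so $R_j\ge\kappa^2/C$. If $d_1<d_0$ and $d_2\le2d_1$, then $r(d_2)\le Cr(d_1)$ and $r(d_0+d_1)\le Cr(d_0+d_2)$, and so $R_j\ge\kappa^2/C^2$. Thus on $\{\Phi\ne\Phi'\}$ we have $d_1<d_0$ and $d_2>2d_1$ for all large $j$. That is,
\begin{equation}\label{gaps}
x<x'<z<z'\qquad\text{and}\qquad d(x',z)<\min\{d(x,x'),\,d(z,z')\}.
\end{equation}

The same holds with the roles of the two chains exchanged. By the first part of \eqref{gaps}, their values eventually alternate. By the second part, every sufficiently late gap in the merged sequence is then shorter than both neighboring gaps. Two adjacent gaps cannot both have this property, so $\Prob(\Phi\ne\Phi')=0$.

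Since $\Phi$ and $\Phi'$ are independent, $\Phi$ is almost surely constant. Hence $\phi(Y_1)=\phi(x_0)$ almost surely. The law of $Y_1$ charges every subinterval of $(x_0,x_+)$, so $\phi$ is constant on $[x_0,x_+)$ by continuity. Finally, $x_0$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

Let $\bar S(t):=\Prob(S>t)$. By \eqref{g} and Fubini's theorem,
\[
g(x)-f(x)=\int_x^{x_+}\bar S(T(z)-T(x))\,df(z).
\]
Since $T(x)\to0$ as $x\downarrow x_-$, the theorem is a consequence of the following statement.

\begin{proposition}\label{prop:main}
Let $S$ be a sum of $s$ independent exponential variables. Let $f,T_1,T_2$ be continuous and strictly increasing on $I$, and put $\Delta_k(x,z):=T_k(z)-T_k(x)$. Suppose that for all $x\in I$
\begin{equation}\label{same}
G(x):=\int_x^{x_+}\bar S(\Delta_1(x,z))\,df(z)=\int_x^{x_+}\bar S(\Delta_2(x,z))\,df(z)<\infty.
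\end{equation}
Then $T_1-T_2$ is constant.
\end{proposition}

After multiplying $S$, $T_1$ and $T_2$ by a common factor, and relabeling, we may assume that the terms of $S$ have rates $1=\gamma_1\le\gamma_2\le\cdots\le\gamma_s$. The density of $S$ is then $e^{-t}r(t)$, where $r\equiv1$ if $s=1$, and in general
\[
r(t)=\gamma_2\cdots\gamma_s\int_{t_j\ge0,\ t_2+\cdots+t_s\le t}\exp\Big(-\sum_{j=2}^s(\gamma_j-1)t_j\Big)\,dt_2\cdots dt_s .
\]
This function is positive, continuous and nondecreasing on $(0,\infty)$. A change of variables shows that
\begin{equation}\label{doubling}
r(\lambda t)\le\lambda^{s-1}r(t)\qquad(\lambda\ge1).
\end{equation}
Moreover
\begin{equation}\label{nbu}
e^{-u}\bar S(t)\le\bar S(u+t)\le\bar S(u)\bar S(t)\qquad(u,t\ge0).
\end{equation}
The first inequality holds because $r$ is nondecreasing. The second holds because, by lack of memory, the law of $S-u$ given $S>u$ is a mixture of the laws of sums of some of the terms of $S$.

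We first show that $T_1$ and $T_2$ grow at comparable rates. Fix $K\ge2$ with $\bar S(K-1)<e^{-1}$.

\begin{lemma}\label{lem:compare}
Under \eqref{same}, $\Delta_2(x,y)\le K(1+\Delta_1(x,y))$ for all $x<y$, and the same holds with the indices exchanged.
\end{lemma}

\begin{proof}
The interval $[x,y]$ can be cut into at most $1+\Delta_1(x,y)$ pieces, on each of which $T_1$ increases by at most $1$. So it is enough to derive a contradiction from $\Delta_1(x,y)\le1$ and $\Delta_2(x,y)\ge K$.

Let $w$ maximize $D:=T_1-T_2$ on $[x,y]$. Then $\Delta_1(w,z)\le\Delta_2(w,z)$ for $w\le z\le y$. Also $\Delta_1(w,y)\le1$, and
\[
\Delta_2(w,y)\ge D(w)-D(y)\ge D(x)-D(y)\ge K-1.
\]
Subtract the two integrals in \eqref{same} at the point $w$. The range $w<z\le y$ makes a nonnegative contribution. On the range $z>y$ apply \eqref{nbu}, and then \eqref{same} at the point $y$. The result is
\[
0\ge\big(e^{-1}-\bar S(K-1)\big)G(y)>0 . \qedhere
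\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For $x<z$ abbreviate $\Delta_k:=\Delta_k(x,z)$, and let $u\le v$ be these two numbers in increasing order. With $\eps$ a standard exponential variable, define
\[
\rho(x,z):=\E[\,r(\eps)\mid u\le\eps\le v\,],
\]
understood as $r(u)$ if $u=v$. Since $S$ has density $e^{-t}r(t)$,
\begin{equation}\label{linearize}
\bar S(\Delta_1)-\bar S(\Delta_2)=\big(e^{-\Delta_1}-e^{-\Delta_2}\big)\rho(x,z).
\end{equation}
Since $r$ is nondecreasing,
\[
\rho(x,z)\le\E[\,r(\eps)\mid\eps\ge\Delta_k\,]=e^{\Delta_k}\bar S(\Delta_k)\qquad(k=1,2).
\]
So the integrals $\int_x^{x_+}\rho(x,z)e^{-\Delta_k}df(z)$ are finite. By \eqref{same} and \eqref{linearize} they have a common value $c(x)>0$. That is,
\begin{equation}\label{twosol}
\int_x^{x_+}\rho(x,z)e^{-T_k(z)}\,df(z)=c(x)e^{-T_k(x)}\qquad(k=1,2).
\end{equation}
Now put
\[
\nu(dz):=\big(e^{-T_1(z)}+e^{-T_2(z)}\big)df(z),\qquad\phi:=\frac{e^{-T_1}}{e^{-T_1}+e^{-T_2}},\qquad V:=T_1+T_2 .
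\]
By \eqref{twosol}, $Z(x)$ is finite, and $\pi\phi=\phi$ for the kernel \eqref{pi}.

It remains to check \eqref{twosided}, in which $d:=d(x,z)=u+v$. The upper bound is clear. If $v\ge2K$, Lemma \ref{lem:compare} gives $u\ge v/K-1\ge v/(2K)\ge d/(4K)$. Then by \eqref{doubling}
\[
\rho(x,z)\ge r(u)\ge(4K)^{1-s}r(d).
\]
If $v<2K$, then $\eps$ lies in the upper half of $[u,v]$ with conditional probability at least $\frac12e^{-2K}$. Then
\[
\rho(x,z)\ge\tfrac12e^{-2K}r(d/2)\ge2^{-s}e^{-2K}r(d).
\]
Proposition \ref{prop:liouville} now shows that $\phi$ is constant, and hence so is $T_1-T_2$.
\end{proof}

The same proposition applies when the conditioning is on the later value.

\begin{corollary}
Let $F$ and $f$ be as in Theorem \ref{thm:cont}, and suppose that $\E[f(X_i)\mid X_{i+s}=x]$ is finite on $I$. For order statistics this function determines $F$. For records it determines $1-F$ up to a positive power.
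\end{corollary}

\begin{proof}
Let $\Lambda:=F$ for order statistics, and $\Lambda:=T$ for records. Given $X_{i+s}=x$, the ratio $\Lambda(X_i)/\Lambda(x)$ has the beta$(i,s)$ distribution. This is the law of $e^{-S}$ for $S=\sum_{j=i}^{i+s-1}\eps_j/j$. Apply Proposition \ref{prop:main} on the interval $-I$ to the functions $-f(-x)$ and $-\log\Lambda(-x)$. It shows that $\Lambda$ is determined up to a constant factor. For $\Lambda=F$ the factor is fixed by $F(x)\to1$ as $x\uparrow x_+$.
\end{proof}

\section{Linear regressions and the GEM\texorpdfstring{$(\theta)$}{(theta)} chains}\label{sec:lin}

Write $\nabla u(y):=u(y+1)-u(y)$. If $u$ is nondecreasing and $Pu$ is finite, \eqref{onestep} gives
\begin{equation}\label{incr}
\nabla Pu(y)=h_y\big(Pu(y+1)-u(y)\big)=\sum_{z\ge y}Q(y,z)\nabla u(z),
\end{equation}
where
\[
Q(y,z):=h_y\,\frac{\bar\mu(z+1)}{\bar\mu(y+1)}\qquad(z\ge y).
\]
The kernel $Q$ need not be stochastic, but it has the same product form as $P$.

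\begin{proof}[Proof of Theorem \ref{thm:lin}]
The functions $f\le Pf\le\cdots\le P^sf$ are all finite. So by \eqref{incr} the positive function $m:=\nabla f$ satisfies $Q^sm=\beta_1m$, and in particular $\beta_1>0$. Let
\[
w:=\sum_{j=0}^{s-1}\beta^{-j}Q^jm .
\]
A polynomial of this kind also underlies the reduction in \cite{LB}, but we will not need to invert it. We have $w\ge m>0$ and $Qw=\beta w$. Therefore
\[
\widetilde P(y,z):=\frac{Q(y,z)w(z)}{\beta w(y)}
\]
is a transition function. As a function of $z\ge y$ it is proportional to $\bar\mu(z+1)w(z)$. So $\widetilde P$ is the weak record chain of the distribution on $\N$ with these weights, and Corollary \ref{cor:roots} applies to it.

The function $\varphi:=m/w$ takes values in $(0,1]$, and $\widetilde P^j\varphi=\beta^{-j}Q^jm/w$. In particular $\widetilde P^s\varphi=\varphi$. For each $s$th root of unity $\omega$, the function
\[
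\varphi_\omega:=\sum_{j=0}^{s-1}\omega^j\widetilde P^j\varphi
\]
is bounded, and satisfies $\omega\widetilde P\varphi_\omega=\varphi_\omega$. So $\varphi_\omega=0$ for $\omega\ne1$, while $\varphi_1=1$ by the definition of $w$. Summing over $\omega$ gives $s\varphi=1$. Thus $w=sm$, and $Qm=\beta m$.

By \eqref{incr}, $Pf-\beta f$ is a constant $\alpha$. Iteration gives $\beta_0=\alpha(1+\beta+\cdots+\beta^{s-1})$. The first equality in \eqref{incr} now yields the hazards:
\begin{equation}\label{haz}
h_y=\frac{\beta\,(f(y+1)-f(y))}{\alpha+\beta f(y+1)-f(y)} .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
Assume (i), and take $f(y)=y$. Since $\alpha+\beta y=Pf(y)>y$ for all $y$, we have $\alpha>0$ and $\beta\ge1$. By \eqref{haz},
\[
h_y=\frac{\beta}{\alpha+\beta+(\beta-1)y}.
\]
If $\beta=1$ the hazards are constant, so $\mu$ is geometric. If $\beta>1$, then $h_y=\theta/(\theta+\ell+y)$ with $\theta:=\beta/(\beta-1)$ and $\ell:=\alpha/(\beta-1)$. This is \eqref{gem}.

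Conversely, $Pf(y)-y$ is constant for a geometric law. For the law \eqref{gem} a telescoping sum gives
\[
Pf(y)-y=\sum_{k\ge1}\frac{(\ell+y)_k}{(\theta+\ell+y)_k}=\frac{\ell+y}{\theta-1}.
\]
In both cases $Pf$ is affine, and so is $P^sf$.
\end{proof}

\section{Distinct distributions with a common regression}\label{sec:non}

In the continuous model, the number of records in an interval is Poisson, so its law depends only on the increment of $T$. In the discrete model $N_{y,z}$ is a sum of geometric counts, and a single site of small hazard can control its far upper tail. We exploit this to prove Theorem \ref{thm:non}.

Let $f$ be bounded, with increments $m_z:=\nabla f(z)>0$, and put $M_y:=\sum_{z\ge y}m_z$. By \eqref{duality},
\begin{equation}\label{L}
L_y:=f(\infty)-P^sf(y)=\sum_{z\ge y}m_z\,\Prob(N_{y,z}\ge s).
\end{equation}
We will prescribe $(m_z)$ and a sequence $(c_y)$, and find many hazard sequences with $L_y=c_y$ for all $y$.

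The last sum in \eqref{L} makes sense for arbitrary hazards in $[0,1]$. It is continuous for their pointwise convergence, since $M_0<\infty$. Given the hazards above $y$, it increases strictly from $L_{y+1}$ to $M_y$ as $h_y$ runs from $0$ to $1$. So each intermediate value of $L_y$ is attained at a unique $h_y$, which depends continuously on that value and on the later hazards. By considering the event $\{G_y\ge s\}$ we also get
\begin{equation}\label{small}
L_y-L_{y+1}\ge h_y^s\,(M_y-L_{y+1}).
\end{equation}

Call a site, or its count, \emph{light} if its hazard is at most $s^{-2}$. For $s\ge2$ the mean $\E G_y=h_y/(1-h_y)$ of a light count is at most $2/s^2$. For $a,t\ge0$ define
\[
H(a,t):=\inf_{\theta>t}\theta e^{a/\theta}=\begin{cases}te^{a/t}&\text{if }a<t,\\ ea&\text{if }a\ge t.\end{cases}
\]
This continuous function is strictly increasing in $a$ and nondecreasing in $t$. It is strictly increasing in $t$ for $t\ge a$. From now on, $o(1)$ refers to the limit $s\to\infty$.

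\begin{lemma}\label{lem:ld}
Let $N$ be a finite sum of independent geometric counts.
\begin{enumerate}[(i).]
\item Suppose that $j$ of the counts have means at most $t/s$, and that the others are light, with total mean at most $a$. Then for $\theta>\max(t,2/s)$
\begin{equation}\label{chernoff}
\Prob(N\ge s)\le\Big(\frac\theta s\Big)^s\exp\Big(\frac{sa}{\theta-2/s}\Big)\Big(1-\frac t\theta\Big)^{-j}.
\end{equation}
In particular $s\,\Prob(N\ge s)^{1/s}\le H(a,t)+o(1)$, uniformly for bounded $a,t,j$.
\item Suppose that one count has mean at least $t/s$, and that the others include light counts of total mean at least $a$. Then $s\,\Prob(N\ge s)^{1/s}\ge H(a,t)-o(1)$, uniformly for $a,t$ in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound \eqref{chernoff} is trivial for $\theta>s$, so let $\theta\le s$. A count $G$ of mean $\lambda<\theta/s$ satisfies $\E(s/\theta)^G\le(1-s\lambda/\theta)^{-1}$. For a light count this is at most $\exp(s\lambda/(\theta-2/s))$. Markov's inequality gives \eqref{chernoff}. For the last assertion take $\theta=\max(a,t)+s^{-1/2}$.

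(ii) A geometric count of mean $\lambda$ is compound Poisson, with jumps of size at least $1$ and total rate $\log(1+\lambda)$. For a light count this rate is at least $(1-s^{-2})\lambda$. So the sum of the light counts is stochastically larger than a Poisson variable of mean $a':=(1-s^{-2})a$. Hence for $0\le k\le s$
\[
\Prob(N\ge s)\ge e^{-a'}\frac{(a')^k}{k!}\Big(\frac t{s+t}\Big)^{s-k}.
\]
Take $k=\lfloor\xi s\rfloor$ with $\xi:=\min(1,a/t)$. By Stirling's formula, $s$ times the $s$th root of the right side tends uniformly to $(ea/\xi)^\xi t^{1-\xi}=H(a,t)$.
\end{proof}

\noindent{\bf The data.} Let $p:=2.15$, $q:=0.27$ and $n:=s^{2s}$. Cut $\N$ into consecutive \emph{periods} of $2n+1$ sites, numbered $k=0,1,\ldots$. Period $k$ consists of a site $\sigma_k$, followed by a block $A_k$ of $n$ sites, followed by a block $B_k$ of $n$ sites. For $z$ in period $k$ put
\[
m_z:=\begin{cases}(pq^k)^s&\text{if }z=\sigma_k,\\ q^{ks}&\text{if }z=\max A_k,\\ (pq^{k+1})^s/(2n)&\text{otherwise.}\end{cases}
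\]
Call $\sigma_k$ and $\max A_k$ the \emph{main} sites. Next let
\[
C_1:=e^{4/5},\qquad C_2:=\tfrac75\,epq,\qquad C_3:=e^{3/5}pq ,
\]
so that $C_1>C_2>C_3>qC_1$. Define
\[
c_{\sigma_k}:=(q^kC_1/s)^s,\qquad c_{\min A_k}:=(q^kC_2/s)^s,\qquad c_{\min B_k}:=(q^kC_3/s)^s,
\]
and extend $c_y$ to all $y$ by linear interpolation. Then $(c_y)$ is strictly decreasing. For $y$ in period $k$ we have $M_y\ge(pq^{k+1})^s$, so $c_y\le M_y/2$ when $s$ is large.

\medskip
\noindent{\bf Solving one period.} Suppose that the hazards from $\sigma_{k+1}$ onwards are given, with $L_{\sigma_{k+1}}\le c_{\sigma_{k+1}}$. To \emph{solve period $k$} is to choose its hazards, from right to left, so that
\begin{itemize}
\item $L_y=c_y$ for $\sigma_k\le y\le\min B_k$;
\item $L_y$ is linear in $y$ for $\min B_k\le y\le\sigma_{k+1}$.
\end{itemize}
There is exactly one way to do this. If $L_{\sigma_{k+1}}=c_{\sigma_{k+1}}$, it gives $L_y=c_y$ throughout the period. For $y\in A_k\cup B_k$, the bound \eqref{small} gives
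\[
h_y^s\le\frac2n\Big(\frac{C_1}{spq}\Big)^s\le s^{-2s}
\]
for large $s$. So all sites of $A_k$ and $B_k$ are light. We follow the three quantities
\[
t_k:=s\,\E G_{\sigma_k},\qquad a_k:=\sum_{y\in A_k}\E G_y,\qquad b_k:=\sum_{y\in B_k}\E G_y .
\]
Given $\delta>0$, put $J:=[1-\delta,1+\delta]$. Call period $k$ \emph{admissible} if the sites of $A_k$ and $B_k$ are light, and
\begin{equation}\label{adm}
t_k\le1+3\delta,\qquad a_k\le\tfrac45+3\delta,\qquad b_k\le\tfrac35+3\delta .
\end{equation}

For $t$ near $1$, define $b(t)$ near $3/5$, and then $\Theta(t)$ near $1$, by
\[
H(b(t),t)=e^{3/5},\qquad H\big(\tfrac75-b(t),\Theta(t)\big)=e^{4/5}.
\]
Explicitly, $b(t)=t(\frac35-\log t)$ and $\log\Theta+(\frac75-b)/\Theta=\frac45$. Thus
\[
b(1)=\tfrac35,\qquad b'(1)=-\tfrac25,\qquad\Theta(1)=1,\qquad\Theta'(1)=-2 .
\]
The non-uniqueness comes from the inequality $|\Theta'(1)|>1$. For small $\delta$ we have
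\begin{equation}\label{expand}
\begin{gathered}
|b(t)-\tfrac35|<\delta\quad\text{and}\quad|\Theta(t)-1|<3\delta\qquad(t\in J),\\
\Theta(1-\delta)>1+\delta,\qquad\Theta(1+\delta)<1-\delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:period}
Fix a sufficiently small $\delta>0$. Suppose that all periods after period $k$ are admissible, that $t:=t_{k+1}\in J$, and that $L_{\sigma_{k+1}}\le c_{\sigma_{k+1}}$. Solve period $k$. Then
\[
b_k=b(t)+o(1),\qquad a_k=\tfrac75-b(t)+o(1),\qquad t_k=\Theta(t)+o(1),
\]
uniformly in $k$ and in the later hazards. In particular, period $k$ is admissible when $s$ is large.
\end{lemma}

\begin{proof}
Let $y$ be one of $\sigma_k$, $\min A_k$, $\min B_k$, and let $C$ be the corresponding constant $C_1$, $C_2$, $C_3$. For a main site $z\ge y$ put
\[
U(y,z):=s\,q^{-k}\big(m_z\Prob(N_{y,z}\ge s)\big)^{1/s}.
\]
The other sites of any period $j$ together contribute no more to \eqref{L} than the site $\sigma_{j+1}$ does. So the equation $L_y=c_y$ implies
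\begin{equation}\label{sandwich}
\max_zU(y,z)\le C\qquad\text{and}\qquad C^s\le2\sum_zU(y,z)^s,
\end{equation}
where $z$ runs over the main sites $z\ge y$.

Assume for the moment that the bounds \eqref{adm} hold for those of $t_k,a_k,b_k$ which involve sites at or above $y$, and that $\delta\le1/60$. If $z$ lies in period $k+j$ with $j\ge3$, then \eqref{chernoff} with $\theta=\frac32(j+1)$ gives
\[
U(y,z)^s\le e^2\big(\tfrac32(j+1)\,e\,p\,q^j\big)^s .
\]
The quantity in parentheses is less than $0.7$ for $j=3$, and it more than halves each time $j$ increases by one. So these sites contribute at most $0.8^s$ to the sum in \eqref{sandwich} when $s$ is large.

At most six main sites remain. For each of them Lemma \ref{lem:ld}(i) bounds $U(y,z)$, up to $o(1)$, by $q^{-k}m_z^{1/s}H(a,t')$. Here $a$ is the total mean of the block sites in $[y,z]$, and $t'$ is the largest $t_j$ with $\sigma_j\in[y,z]$, or $0$ if there is none. The table shows these bounds, rounded, when every $(t_j,a_j,b_j)$ equals $(1,\frac45,\frac35)$.

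\medskip
\begin{center}
\begin{tabular}{c|cccccc}
$y\ \backslash\ z$&$\sigma_k$&$\max A_k$&$\sigma_{k+1}$&$\max A_{k+1}$&$\sigma_{k+2}$&$\max A_{k+2}$\\
$q^{-k}m_z^{1/s}$&$p$&$1$&$pq$&$q$&$pq^2$&$q^2$\\ \hline
$\min B_k$&&&$\mathbf{1.058}$&$1.028$&$0.852$&$0.555$\\
$\min A_k$&&$2.175$&$\mathbf{2.209}$&$1.615$&$1.193$&$0.713$\\
$\sigma_k$&$2.150$&$\mathbf{2.226}$&$2.209$&$1.615$&$1.193$&$0.713$
\end{tabular}
\end{center}
\medskip

The bold entries are exactly $C_3$, $C_2$ and $C_1$, and each is the strict maximum of its row. Choose $\delta$ so small that \eqref{expand} holds, and that every other entry stays below the constant $C$ of its row when all the parameters are increased by $3\delta$. Let $z^*$ be the site of the bold entry. Under our temporary assumption, \eqref{sandwich} then gives
\begin{equation}\label{lead}
U(y,z^*)\ge C-o(1).
\end{equation}
The inequality $U(y,z^*)\le C$ holds without that assumption. We now take the three rows in turn.

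For $y=\min B_k$, the inequality $U(y,z^*)\le C_3$ and Lemma \ref{lem:ld}(ii) give $b_k\le b(t)+o(1)$. By \eqref{expand}, the assumption is therefore satisfied for this row. So \eqref{lead} and Lemma \ref{lem:ld}(i) give $H(b_k,t)\ge e^{3/5}-o(1)$, that is, $b_k\ge b(t)-o(1)$.

For $y=\min A_k$, the inequality $U(y,z^*)\le C_2$ and Lemma \ref{lem:ld}(ii) give $a_k+b_k\le\frac75+o(1)$. So the assumption is satisfied for this row too. Then \eqref{lead} gives $H(a_k+b_k,t)\ge\frac75e-o(1)$, that is, $a_k+b_k\ge\frac75-o(1)$.

For $y=\sigma_k$, the inequality $U(y,z^*)\le C_1$ and Lemma \ref{lem:ld}(ii) give $t_k\le\Theta(t)+o(1)$, because $H(a,\cdot)$ is strictly increasing near $1$ for $a$ near $\frac45$. The assumption is again satisfied. Then \eqref{lead} gives $H(a_k,t_k)\ge e^{4/5}-o(1)$, that is, $t_k\ge\Theta(t)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Fix $\delta$ as in Lemma \ref{lem:period}, so that in particular $p(1+\delta)<C_1$. By that lemma and \eqref{expand}, we can take $s$ so large that, under the hypotheses of the lemma, period $k$ is admissible and
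\begin{equation}\label{cross}
t_{k+1}=1-\delta\ \Longrightarrow\ t_k>1+\delta,\qquad t_{k+1}=1+\delta\ \Longrightarrow\ t_k<1-\delta .
\end{equation}

Fix an integer $K\ge1$. For $u\in J$, set $t_K:=u$, and set $h_y:=0$ for all $y>\sigma_K$. All periods from $K$ onwards are then admissible. If $s$ is large, independently of $K$, we also have
\[
L_{\sigma_K}\le M_{\sigma_K}(u/s)^s\le2\big(q^Kp(1+\delta)/s\big)^s\le c_{\sigma_K}.
\]
Solve the periods $K-1,K-2,\ldots,0$ in this order. Every hazard is a continuous function of $u$.

We claim that there are compact intervals $J=J_K\supset J_{K-1}\supset\cdots\supset J_0$ with the following properties. For $u\in J_k$, all periods from $k$ onwards are admissible and $t_k\in J$. Moreover, $t_k$ takes the two values $1\pm\delta$ at the two ends of $J_k$. Indeed, suppose that $J_{k+1}$ has been found. On it period $k$ is admissible. By \eqref{cross}, $t_k$ is above $J$ at one end of $J_{k+1}$ and below $J$ at the other. By continuity, some subinterval $J_k$ has the required properties.

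So for every $\tau\in J$ and every $K$ there is a hazard sequence with
\[
t_0=\tau,\qquad t_k\in J\quad(k\le K),\qquad L_y=c_y\quad(y\le\min B_{K-1}).
\]
Let $K\to\infty$ along a subsequence for which every hazard converges. The limit satisfies $t_0=\tau$, $t_k\in J$ for all $k$, and $L_y=c_y$ for all $y$. Since $c_{y+1}<c_y<M_y$, each hazard lies in $(0,1)$. Since $t_k\ge1-\delta$ for all $k$, the hazards have infinite sum. They therefore define a distribution $\mu_\tau$ with support $\N$.

Let $f(y):=\sum_{z<y}m_z$. By \eqref{L}, every $\mu_\tau$ has the regression function $f(\infty)-c_y$. The distributions are distinct, because $\mu_\tau(0)=\tau/(s+\tau)$.
\end{proof}

The construction gives no explicit value of $s$, and its function $f$ is bounded. We have not been able to answer the following.

\begin{problem}
What is the least $s$ for which the conclusion of Theorem \ref{thm:non} holds? Can two distributions with support $\N$ have the same nonlinear regression $\E[W_{i+s}\mid W_i]$?
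\end{problem}

\end{document}
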